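\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\ek}{\mathcal{E}_K}
\newcommand{\ekd}{\mathcal{E}_K^\dagger}
\newcommand{\rk}{\mathcal{R}_K}
\newcommand{\pn}{(\varphi,\nabla)}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\sep}{\mathrm{sep}}
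\newcommand{\WD}{\mathrm{WD}}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Curves over Laurent series fields: A direct proof of
weight-monodromy and $\ell$-independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazda and P\'al proved that the Robba ring valued cohomology of a smooth curve
over $k\lser{t}$, with $k$ finite, satisfies the weight-monodromy conjecture and
is compatible with $\ell$-adic cohomology. We give a simpler proof. For a
semistable curve the monodromy operator is the residue of the Gauss--Manin
connection of a lift, and can be read off from the equation $xy=t$. The general
case follows because every element of positive degree in the Weil group is a
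Frobenius over some field of semistable reduction. The argument is local, and
involves no $p$-divisible groups, N\'eron models, $1$-motives or weight spectral
sequences.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Let $k$ be a finite field of characteristic $p$, and put $F=k\lser{t}$, $W=W(k)$
and $K=W[1/p]$. To a smooth curve $X/F$, Lazda and P\'al \cite{LP2,LP3} attach
$\pn$-modules $H^i_\rig(X/\rk)$ over the Robba ring. Marmora's functor turns
these into Weil--Deligne representations $H^i_p(X)$, which can be compared with
the representations $H^i_\ell(X)$, $\ell\neq p$, given by \'etale cohomology. Our
purpose is to give a new proof of the main result of \cite{LP3}, which is
Theorem 2.18 together with Corollary 2.27 there.

\begin{thrm}[\ref{wm}, \ref{indep}]
Let $X/F$ be a smooth curve with a smooth compactification $C$, such that
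$D=C\setminus X$ is geometrically reduced. Let $i\geq0$.
\begin{enumerate}
\item There is a natural filtration ${}^gW_\bullet$ of $H^i_\rig(X/\rk)$ whose
$n$th graded piece is quasi-pure of weight $n$ for all $n$. If $X$ is proper,
only the $i$th graded piece can be non-zero.
\item The family $\{H^i_\ell(X)\}_\ell$, indexed by all primes including $p$, is
compatible.
\end{enumerate}
\end{thrm}

The proof in \cite{LP3} passes to the Jacobian of $C$. It uses the N\'eron model,
Grothendieck's results on the fixed and toric parts of the $p$-divisible group,
de Jong's equivalence with Dieudonn\'e modules, and descent theorems of Marmora
and P\'al, which convert horizontal sections over $\rk$ into $p$-divisible groups
over $k\pow{t}$. For (2) it also needs Raynaud's $1$-motives and the Galois action
on a potentially good reduction. Chiarellotto and Lazda \cite[\S3]{CL} later
observed that this method gives compatibility only after Frobenius
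semisimplification, and supplied the missing semisimplicity. There is also a
global approach, by spreading out and the theory of weights over a curve
(\cite[Chapter 5]{LP}, \cite{CL}). It works in higher dimensions, but rests on
deeper results and again sees only the Frobenius semisimplification.

We stay on the curve, and proceed in two steps. If $C$ has a semistable model, we
lift it to $W\pow{t}$. Dwork's trick identifies the monodromy operator with the
residue of the Gauss--Manin connection at $t=0$, and one morphism of short exact
sequences computes this residue from the dual graph. Weight-monodromy then comes
down to the positivity of a sum of squares. In the second step we treat each
element $w$ of positive degree in the Weil group separately, over an extension of
$F$ where $C$ is semistable and $w$ is a Frobenius. As a result we never have to
make a Galois group act on a model or on its lift. Semisimplicity comes out of
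the same argument, so (2) is obtained in its strong form.

The geometric inputs are the semistable reduction theorem, two basic facts on log
smooth morphisms from \cite{Ka}, Weil's theorems on curves over finite fields, and,
for $\ell\neq p$ only, the classical Picard--Lefschetz formula. Like \cite{LP3}, we
use Kedlaya's full faithfulness theorem and the formal properties of Marmora's
functor. From \cite{LP2,LP3} we take only the construction of the modules which
appear in the statement, as recalled in \S\ref{formal}.

The separate devices have precedents, and what we offer is their combination into
a short proof. The formula for monodromy as a residue followed by a boundary map
appears in mixed characteristic in \cite{CI}. It is used to compute invariant
cycles in \cite{CCDI}, and an algebraic treatment for log curves is given in
\cite{Ga}. The case $\ell=p$ of Theorem \ref{ss} could also be approached through
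the comparison with Hyodo--Kato cohomology in \cite[Chapter 5]{LP} and Mokrane's
spectral sequence \cite{Mo}; we use neither. Nakkajima \cite{Na} proves cases of
weight-monodromy by lifting the special fibre to characteristic zero and applying
Hodge theory. The choice of a field adapted to $w$ goes back to Serre and Tate
\cite{ST} and is the basis of \cite{DD}. For $\ell\neq p$ the resulting description
of $H^1_\ell(C)$ is well known, see \cite{DDM}.

\section{Cohomology and Weil--Deligne representations}

We keep the notation of the introduction, and write $\#k=q=p^f$. The Amice ring,
bounded Robba ring and Robba ring over $K$ are denoted $\ek$, $\ekd$ and $\rk$, and
$\sigma$ is a lift of the $p$-power Frobenius. We write
$I_F\subset W_F\subset G_F$ for the inertia, Weil and absolute Galois groups. A
\emph{Frobenius} of $F$ is an element of $W_F$ lifting the geometric Frobenius of
$k$, and $W_F^+$ is the set of elements lifting a strictly positive power of it.
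Put $E_\ell=\Q_\ell$ for $\ell\neq p$, and $E_p=K^\un$.

A Weil--Deligne representation is a finite dimensional representation $V$ of $W_F$
in characteristic zero, trivial on an open subgroup of $I_F$, with an equivariant
nilpotent map $N:V(1)\to V$. The twist $(1)$ multiplies the action of a Frobenius
by $q^{-1}$.

\begin{defn}
\begin{enumerate}
\item $V$ is \emph{pure} of weight $n$ if the eigenvalues of a Frobenius are
algebraic numbers with all complex absolute values equal to $q^{n/2}$. It is
\emph{quasi-pure} of weight $n$ if, for all $j$, the $j$th graded piece of its
monodromy filtration is pure of weight $n+j$.
\item A family of Weil--Deligne representations $V_\ell$ over the fields $E_\ell$
is \emph{compatible} \cite[\S8]{De} if, for every algebraically closed field
$\Omega$, the isomorphism class of $V_\ell\otimes_{E_\ell}\Omega$ depends neither
on $\ell$ nor on the embedding $E_\ell\to\Omega$.
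\end{enumerate}
\end{defn}

We will only meet the case $N^2=0$. The graded pieces of the monodromy filtration
are then $\im N$, $\ker N/\im N$ and $V/\ker N\cong(\im N)(-1)$, in degrees $-1$,
$0$ and $1$.

\subsection{Formal properties}\label{formal}

For a smooth curve $X/F$, the group $H^i_\rig(X/\ekd)$ of \cite{LP2,LP3} is a
$\pn$-module over $\ekd$. Its base change to $\ek$ is Berthelot's rigid
cohomology, with its Frobenius and Gauss--Manin connection, and its base change
to $\rk$ is by definition $H^i_\rig(X/\rk)$. This is all we need to know about it,
because base change of $\pn$-modules from $\ekd$ to $\ek$ is fully faithful
\cite[Theorem 5.1]{Ke1}. Thus morphisms and exact sequences in classical rigid
cohomology descend uniquely to $\ekd$.

Let $\cB$ be obtained by adjoining $\log t$ to the union of the Robba rings of the
finite separable extensions of $F$. Marmora's functor \cite[\S3]{Ma} is
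\[ \WD(M)=(M\otimes_{\rk}\cB)^{\nabla=0},\qquad N=\frac{d}{d\log t}, \]
where $w\in W_F$ acts by $w\circ\varphi^{fn}$ if it lifts the $n$th power of
geometric Frobenius. It is an exact tensor functor to Weil--Deligne
representations over $K^\un$. It takes base change along a finite separable
extension $F'/F$ to restriction to $W_{F'}$, up to a non-zero scalar in $N$.
Changing $\sigma$ by the Taylor isomorphism \cite[\S3.4]{Ts} does not affect these
constructions. Over whichever local field we are working, we may therefore take
$\sigma(t)=t^p$.

Put $H^i_p(X)=\WD(H^i_\rig(X/\rk))$. The following standard properties of \'etale
and rigid cohomology (see \cite{Be1,Be2} for the latter) thus hold for $H^i_\ell$
and every prime $\ell$.
\begin{itemize}
\item Base change to a finite separable extension $F'$ corresponds to restriction
to $W_{F'}$.
\item Poincar\'e duality: $H^i_{c,\ell}(X)\cong H^{2-i}_\ell(X)^\vee(-1)$.
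\item If $C$ is smooth, proper and connected, $D\subset C$ is non-empty and finite
\'etale over $F$, and $X=C\setminus D$, then $H^2_\ell(X)=0$ and there is an exact
sequence
\begin{equation}\label{gysin}
0\to H^1_\ell(C)\to H^1_\ell(X)\to H^0_\ell(D)(-1)\to H^2_\ell(C)\to0 .
\end{equation}
\item $H^0_\ell$ is the permutation representation on the geometric connected
components.
\end{itemize}
For the last point at $\ell=p$, note that $H^0_\rig$ is the finite \'etale
$\ekd$-algebra lifting the algebra of constants. Over $\cB$ it has a basis of
idempotents, which are horizontal, fixed by $\varphi$, and permuted by $G_F$ in the
same way as the components.

\subsection{Dwork's trick with a logarithmic pole}

The next lemma is a standard form of Dwork's trick, compare \cite[\S17.2]{Ke2}. We
include the proof.

\begin{lem}\label{dwork}
Let $H$ be a finite free $W\pow{t}$-module. Let $\theta$ be an additive
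endomorphism of $H$ with $\theta(ah)=ta'h+a\theta(h)$, and let $\varphi$ be a
$\sigma$-linear endomorphism with non-zero determinant, such that
$\theta\varphi=p\varphi\theta$. Suppose that $N_0=\theta\bmod t$ has square zero.
Give $H\otimes\rk$ the connection $\nabla=t^{-1}\theta$. Then
\[ \WD(H\otimes\rk)\cong (H/tH)\otimes_WK^\un, \]
where inertia acts trivially, a Frobenius acts by $\varphi^f\otimes1$, and
$N=-N_0$.
\end{lem}

\begin{proof}
Let $G=\sum G_mt^m$ and $\Phi$ be the matrices of $\theta$ and $\varphi$ in some
basis. We look for a change of basis $U=\sum U_mt^m$, with $U_0=1$, after which
$\theta$ has matrix $G_0$. The condition is $GU+tU'=UG_0$, that is
\[ (m+\ad G_0)U_m=-\sum_{j=1}^mG_jU_{m-j}\qquad(m\geq1). \]
Since $(\ad G_0)^3=0$, there is a unique solution over $K\pow{t}$, and
$|U_m|\leq|m!|^{-3}$. So $U$ has positive radius of convergence $r$.

The new matrix $\Psi=U^{-1}\Phi\sigma(U)$ of $\varphi$ satisfies
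$G_0\Psi+t\Psi'=p\Psi\sigma(G_0)$. The operator $Z\mapsto G_0Z-pZ\sigma(G_0)$ is
nilpotent, so comparing coefficients shows that $\Psi$ is constant. It is
invertible because $\det\Phi\neq0$. If $r<1$, the identity
$U=\Phi\sigma(U)\Psi^{-1}$ would give $r\geq r^{1/p}$, which is absurd. Hence $U$
converges on the open unit disc. Its determinant $u$ satisfies $u(0)=1$ and
$tu'=(\tr G_0-\tr G)u$, so has no zeros there. Thus $U$ is invertible over $\rk$.

We have shown that $H\otimes\rk\cong(H/tH)\otimes_W\rk$, compatibly with $\theta$
and $\varphi$. The horizontal sections over $\cB$ are therefore the $K^\un$-span of
the elements $v-N_0v\otimes\log t$, for $v\in H/tH$. These are fixed by $G_F$, and
$\varphi$ and $N$ act on them as $\varphi$ and $-N_0$ act on $v$.
\end{proof}

\section{Semistable curves}

In this section $C/F$ is a smooth proper curve with a \emph{semistable model}
$\cC$. By this we mean a proper model over $k\pow{t}$ which, \'etale locally, is
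\'etale over $k\pow{t}[x,y]/(xy-t)$. We do not assume that $C$ is geometrically
connected.

Let $Y$ be the geometric special fibre, $\nu:\wt Y\to Y$ its normalisation,
$\Gamma$ its dual graph and $\Sigma$ its set of nodes. The $\bar k$-linear
$q$-power Frobenius endomorphism $\pi$ of $Y$ acts on $\wt Y$ and on $\Gamma$. Put
$\Lambda=W(\bar k)$. In this section only, we extend scalars from $K^\un$ to
$\Lambda[1/p]$ and denote the latter field by $E_p$. We write $H^1_\ell(\wt Y)$ for
\'etale cohomology if $\ell\neq p$, and for rational crystalline cohomology if
$\ell=p$.

\begin{theo}\label{ss}
For every prime $\ell$, inertia acts trivially on the Weil--Deligne representation
$V=H^1_\ell(C)$, and $N^2=0$. There are isomorphisms
\[ \im N\cong H^1(\Gamma,E_\ell),\qquad \ker N/\im N\cong H^1_\ell(\wt Y) \]
under which a Frobenius of $F$ acts as $\pi^*$.
\end{theo}

Orient $\Gamma$ by labelling the two points above each node $e$ as $e^+$ and
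$e^-$. Then $H^1(\Gamma,\Q)$ is the quotient of $\Q^\Sigma$ by the coboundaries,
and $H_1(\Gamma,\Q)\subset\Q^\Sigma$ is their orthogonal complement for the form
$\sum_ez_e^2$. This form is positive definite, so the natural map
\[ \mu:H_1(\Gamma,\Q)\to H^1(\Gamma,\Q) \]
is bijective. Apart from the claim on inertia, it therefore suffices to find
subspaces $V'\subset V''\subset V$ and isomorphisms
\begin{equation}\label{filt}
V'\cong H^1(\Gamma,E_\ell),\qquad V''/V'\cong H^1_\ell(\wt Y),\qquad
V/V''\cong H_1(\Gamma,E_\ell)
\end{equation}
with the following two properties.
\begin{enumerate}
\item[(a)] Up to sign, $N$ is the composite
$V\to H_1(\Gamma,E_\ell)\xrightarrow{\mu}H^1(\Gamma,E_\ell)\to V$. In particular
$V'=\im N$ and $V''=\ker N$.
\item[(b)] The first two isomorphisms carry Frobenius to $\pi^*$.
\end{enumerate}
For $\ell\neq p$ one takes $V''=H^1(Y,\Q_\ell)$ and trivialises $\Q_\ell(1)$. Then
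\eqref{filt}, (a), (b) and the unipotence of inertia on \'etale cohomology are the
Picard--Lefschetz theorem for curves, see \cite[Expos\'e XV]{SGA7} or \cite{Il}. In
the rest of this section we prove the case $\ell=p$.

\subsection{Lifting the model}

Give $k\pow{t}$ and $W\pow{t}$ the log structures defined by $t$, and $\cC$ the one
defined by its special fibre, so that $\cC$ is log smooth. We use two facts from
\cite{Ka}. First, log smooth lifts along a square-zero thickening exist locally
and are locally unique, and the obstruction to a global lift lies in $H^2$ of a
coherent sheaf (Proposition 3.14). Second, the log de Rham complex of a log smooth
lift computes log crystalline cohomology (Theorem 6.4). In particular its
cohomology is functorial in the reduction modulo $p$.

Coherent $H^2$ vanishes on $\cC$, as it is a proper relative curve over an affine
base. So $\cC$ lifts to a log smooth $p$-adic formal scheme $\fX$ over $W\pow{t}$.
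By local uniqueness $\fX$ again has local equations $xy=t$, with log structure
generated by $x$ and $y$. Let $\omega$ be its sheaf of log differentials over
$W\pow{t}$, which is the dualising sheaf, and let $\cK=[\cO\to\omega]$ be the
relative log de Rham complex. Let $\wt\omega^\bullet$ be the log de Rham complex
over $W$, so that $\wt\omega^1$ has local basis $\dlog x,\dlog y$. There is an
exact sequence
\begin{equation}\label{gm}
0\to\cK[-1]\xrightarrow{\dlog t\,\wedge}\wt\omega^\bullet\to\cK\to0 .
\end{equation}
Its connecting map on $H=H^1(\fX,\cK)$ is the Gauss--Manin operator
$\theta=t\nabla$. Functoriality gives $H$ a $\sigma$-linear Frobenius $\varphi$.

\begin{lem}\label{lattice}
The module $H$ is finite free and its formation commutes with base change. We have
$\det\varphi\neq0$ and $\theta\varphi=p\varphi\theta$, and
$H\otimes\ekd\cong H^1_\rig(C/\ekd)$ as $\pn$-modules.
\end{lem}

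\begin{proof}
As for any proper family of nodal curves, the modules $H^j(\fX,\cO)$ and
$H^j(\fX,\omega)$ are finite free and commute with base change. The locus $t\neq0$
in $\fX$ is a smooth lift of $C$ to the ring of integers of $\ek$. The maps
$d:H^j(\fX,\cO)\to H^j(\fX,\omega)$ therefore vanish over $\ek$, and hence vanish.
This proves the first claim, and shows that $H\otimes\ek=H^1_\rig(C/\ek)$ with its
Frobenius and connection. The two assertions on $\varphi$ can be checked over
$\ek$, and the last claim follows from full faithfulness.
\end{proof}

\subsection{The residue of the connection}

Let $\fY$ be the base change of $\fX$ along $W\pow{t}\to\Lambda$, $t\mapsto0$. It
lifts $Y$ and has local equations $xy=0$. Separating the branches gives
$\nu:\wt\fY\to\fY$, where $\wt\fY$ is a smooth proper lift of $\wt Y$ with sections
$e^\pm$. From now on $\cO$, $\omega$, $\cK$ and $\wt\omega^\bullet$ denote the
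pullbacks to $\fY$, regarded as sheaves on the \'etale site of $Y$. Since
$dt=t\dlog t$, the sequence \eqref{gm} restricts to an exact sequence of complexes
on $\fY$. Its connecting map on
\[ V:=H^1(\fY,\cK)[1/p]=(H/tH)\otimes_WE_p \]
is $N_0=\theta\bmod t$. Moreover $V$ is the rational log crystalline cohomology of
$Y$, and $\pi^*=\varphi^f\otimes1$ on it. We will see shortly that $V=H^1_p(C)$.

\begin{prop}\label{residue}
The space $V$ has a filtration \eqref{filt} for which $N_0$ satisfies {\rm(a)}.
\end{prop}

\begin{proof}
Sections of $\omega$ are forms on $\wt\fY$ with at most simple poles at the
$e^\pm$, and with opposite residues at $e^+$ and $e^-$. Consider the complexes
\[ \cK_-=[\cO\to\nu_*\Omega^1_{\wt\fY}]\ \subset\ \cK=[\cO\to\omega]\ \subset\
\cK_+=[\nu_*\cO_{\wt\fY}\to\omega]. \]
Regard $\Lambda^\Sigma$ as a skyscraper sheaf at the nodes. The residues at the
$e^+$ give an isomorphism $\res:\cK/\cK_-\cong\Lambda^\Sigma[-1]$. The jumps
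$h(e^+)-h(e^-)$ give an isomorphism $\cK_+/\cK\cong\Lambda^\Sigma$. After inverting
$p$, we get maps
\[ \res:V\to E_p^\Sigma,\qquad \partial:E_p^\Sigma\to V, \]
the second being a connecting map.

The kernel of $\partial$ consists of the jumps of locally constant functions on
$\wt\fY$, that is, of the coboundaries. So $V':=\im\partial$ is $H^1(\Gamma,E_p)$.
Put $V'':=\ker(\res)=H^1(\cK_-)[1/p]$. The exact sequence
\[ 0\to\cK_-\to\nu_*\Omega^\bullet_{\wt\fY}\to\Lambda^\Sigma\to0 \]
maps to the one defining $\partial$. It shows that $V'\subset V''$, and that
pullback identifies $V''/V'$ with $H^1_{\mathrm{dR}}(\wt\fY)[1/p]=H^1_p(\wt Y)$. By
the residue theorem on each component of $\wt\fY$, the image of $\res$ lies in
$H_1(\Gamma,E_p)$. It is the whole of this space, since
\[ \dim V=2h^1(Y,\cO_Y)=\dim H^1_p(\wt Y)+2\dim H_1(\Gamma,\Q). \]
This gives \eqref{filt}, and it remains to prove that $N_0=\pm\partial\circ\res$.

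Away from the nodes, a section of $\wt\omega^1$ can be written
$\alpha=h\dlog t+g\,dz$, with $z$ a local coordinate. Since $dt=0$ on $\fY$, the
function $\rho(\alpha)=h$ does not depend on $z$, the map $\rho$ kills exact forms,
and $d\alpha=-\dlog t\wedge dh$. Near a node $e$, write
$\alpha=a\dlog x+b\dlog y$, with $e^+$ on the branch $y=0$. From
$\dlog x+\dlog y=\dlog t$ we get
\[ \rho(\alpha)=b\ \text{ on the branch }y=0,\qquad
\rho(\alpha)=a\ \text{ on the branch }x=0. \]
So $\rho$ extends to a map $\wt\omega^1\to\nu_*\cO_{\wt\fY}$. The jump of
$\rho(\alpha)$ at $e$ is $b(e)-a(e)$, which is minus the residue of the image
$(a-b)\dlog x$ of $\alpha$ in $\omega$. Setting $\rho(\dlog t\wedge\eta)=\eta$ in
degree two, we obtain a morphism of exact sequences of complexes
\[ \xymatrix{
0\ar[r]&\cK[-1]\ar[r]\ar@{=}[d]&\wt\omega^\bullet\ar[r]\ar[d]^{\rho}&
\cK\ar[r]\ar[d]^{-\res}&0\\
0\ar[r]&\cK[-1]\ar[r]&\cK_+[-1]\ar[r]&\Lambda^\Sigma[-1]\ar[r]&0.} \]
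Comparing the connecting maps gives the required formula.
\end{proof}

\begin{lem}\label{frob}
The maps $\partial:H^1(\Gamma,E_p)\to V$ and $V''\to H^1_p(\wt Y)$ commute with
$\pi^*$.
\end{lem}

\begin{proof}
The sequence $0\to\Z\to\nu_*\Z\to\Z^\Sigma\to0$ of \'etale sheaves on $Y$ maps to
$0\to\cK\to\cK_+\to\Lambda^\Sigma\to0$. Hence on $\Z^\Sigma$ the map $\partial$
factors as $\Z^\Sigma\to H^1(Y,\Z)\to V$. The second arrow comes from the map of
$\Z$ to the crystalline structure sheaf. Both arrows are functorial, so commute
with $\pi^*$.

The subspace $V''=\ker N_0$ is stable under $\pi^*$, as $N_0\varphi=p\varphi N_0$.
Let $\fU$ be the complement of the nodes, which is open in both $\fY$ and
$\wt\fY$. Its log structure comes from the base, so $H^1_{\mathrm{dR}}(\fU)$ is
both the crystalline and the log crystalline cohomology of the smooth locus of
$Y$. In the sequence of pullback maps
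\[ V''\to H^1_p(\wt Y)\to H^1_{\mathrm{dR}}(\fU)[1/p], \]
the second map and the composite therefore commute with $\pi^*$. So it suffices to
show that the second map is injective.

Let $j:\fU\to\wt\fY$ be the inclusion, which is affine. The kernel in question
comes from $H^0$ of the complex $j_*\Omega^\bullet_{\fU}/\Omega^\bullet_{\wt\fY}$.
At a missing point with parameter $x$, the degree zero term of this complex
consists of the polar parts $\sum_{m<0}a_mx^m$, with $a_m\in\Lambda$ tending to
zero. Differentiation is injective on these, so this $H^0$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
Proposition \ref{residue} gives $N_0^2=0$. By Lemmas \ref{lattice} and
\ref{dwork}, we then have $H^1_p(C)\cong V$, with inertia acting trivially,
Frobenius acting as $\pi^*$, and $N=-N_0$. Property (a) is now Proposition
\ref{residue}, and (b) is Lemma \ref{frob}.
\end{proof}

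\section{Arbitrary smooth curves}

We return to $X$, $C$ and $D$ as in the introduction, and to $E_p=K^\un$. By taking
direct sums we may assume that $X$ is connected.

\subsection{Weights and monodromy}

\begin{lem}\label{field}
Suppose that the geometric components of $C$ have positive genus. Then every
$w\in W_F^+$ is a Frobenius of some finite separable extension $F'/F$ over which
$C$ has a semistable model.
\end{lem}

\begin{proof}
By the semistable reduction theorem \cite[\S10.4 and Theorem 10.3.34]{Liu}, there is
a finite Galois extension $L/F$ such that the minimal regular model of $C_L$ is
semistable. Let $Z\subset G_F$ be the closure of $w^\Z$. The composite
$\widehat\Z\twoheadrightarrow Z\to G_k=\widehat\Z$ is multiplication by a non-zero
integer, so is injective with finite cokernel. Hence $Z\cdot I_L$ is a closed
subgroup of finite index in $G_F$, which meets $I_F$ in $I_L$. Let $F'$ be its fixed
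field. Then $w$ is a Frobenius of $F'$, and $LF'$ is unramified over both $L$ and
$F'$. Minimal regular models commute with unramified base change
\cite[Proposition 9.3.28]{Liu}, and being semistable is an \'etale local
condition. So the minimal regular model is semistable over $LF'$, and then over
$F'$.
\end{proof}

Recall Weil's results for a smooth proper curve over a finite field. The
characteristic polynomial of Frobenius on $H^1_\ell$ has rational coefficients and
is the same for all $\ell$, including $p$, and its roots have weight one
(\cite[\S21]{Mu}, \cite{KM}). Moreover Frobenius acts semisimply, since it is
central in the semisimple algebra $\mathrm{End}(\mathrm{Jac})\otimes\Q$
\cite[\S19]{Mu}.

\begin{prop}\label{pieces}
For every prime $\ell$ we have $N^2=0$ on $H^1_\ell(C)$. The $W_F$-representations
\[ A_\ell=\im N,\qquad B_\ell=\ker N/\im N \]
are semisimple, and pure of weights $0$ and $1$ respectively. The traces of any
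$w\in W_F^+$ on $A_\ell$ and on $B_\ell$ are rational and independent of $\ell$.
\end{prop}

\begin{proof}
In genus zero there is nothing to prove. Otherwise, take $w\in W_F^+$ and apply
Theorem \ref{ss} over the field $F'$ of Lemma \ref{field}, which does not depend on
$\ell$. We find that $N^2=0$, and that $w$ acts on $A_\ell$ and $B_\ell$ as $\pi^*$
acts on $H^1(\Gamma,\Q)$ and $H^1_\ell(\wt Y)$, up to extension of scalars. The
first of these actions has finite order, and Weil's results apply to the second.
This proves the claim on traces. Taking $w$ to be a Frobenius of $F$, so that $F'$
has residue field $k$, gives the weights.

Finally, $I_{F'}$ acts trivially and $w$ acts semisimply. So $A_\ell$ and $B_\ell$
are semisimple for $W_{F'}$, and hence for $W_F$, in which $W_{F'}$ has finite
index.
\end{proof}

Define $S_\ell$ by the exact sequence
\begin{equation}\label{open}
0\to H^1_\ell(C)\to H^1_\ell(X)\to S_\ell(-1)\to0 .
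\end{equation}
If $D$ is empty then $S_\ell=0$. Otherwise, by \eqref{gysin}, $S_\ell$ is the kernel
of a surjection $H^0_\ell(D)\to H^2_\ell(C)(1)$ of permutation representations. In
either case it has finite image, $N=0$ on it, and its character is rational and
independent of $\ell$. The same is true of $H^0_\ell(X)$ and $H^2_\ell(X)(1)$.

\begin{defn}
The filtration ${}^gW_\bullet$ on $H^1_\rig(X/\rk)$ is
\[ {}^gW_0=0,\qquad {}^gW_1=H^1_\rig(C/\rk),\qquad {}^gW_2=H^1_\rig(X/\rk). \]
For $i\neq1$, we give $H^i_\rig(X/\rk)$ the filtration whose only graded piece is
in degree $i$.
\end{defn}

This is the geometric weight filtration of \cite{LP3}.

\begin{theo}\label{wm}
For all $i$ and $n$, the module $\mathrm{Gr}^{{}^gW}_nH^i_\rig(X/\rk)$ is quasi-pure
of weight $n$. If $X$ is proper, it vanishes for $n\neq i$.
\end{theo}

\begin{proof}
The monodromy filtration on $H^1_p(C)$ has graded pieces $A_p$, $B_p$ and
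$A_p(-1)$, of weights $0$, $1$ and $2$. So $H^1_p(C)$ is quasi-pure of weight one.
The remaining pieces are $H^0_p(X)$, $S_p(-1)$ and $H^2_p(X)$. These have $N=0$ and
are pure of weights $0$, $2$ and $2$. The last claim holds by definition.
\end{proof}

\subsection{Compatibility}

\begin{theo}\label{indep}
For all $i$, the family $\{H^i_\ell(X)\}_\ell$, indexed by all primes, is
compatible.
\end{theo}

\begin{proof}
Only $i=1$ remains to be treated. Fix an embedding of $E_\ell$ in an algebraically
closed field $\Omega$, extend scalars to $\Omega$, and put $V=H^1_\ell(X)$. Let
$V_n$ be the sum of the generalised eigenspaces of weight $n$ for a fixed
Frobenius. Then $V=V_0\oplus V_1\oplus V_2$ and $NV_n\subset V_{n-2}$. Inertia has
finite image, so some power of the Frobenius commutes with the action of $W_F$.
Each $V_n$ is therefore stable under $W_F$.

By Proposition \ref{pieces} and \eqref{open}, we have $V_0=A_\ell$ and
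$V_1\cong B_\ell$, and $N$ maps $V_2\cap H^1_\ell(C)$ bijectively onto $V_0$. Hence
$V_2\cap\ker N$ is a complement to $H^1_\ell(C)$ in $V$, and
\[ V\cong A_\ell\oplus A_\ell(-1)\oplus B_\ell\oplus S_\ell(-1), \]
where $N$ maps the second summand to the first by the identity and kills the
others.

It thus suffices to show that the $W_F$-representations $A_\ell$, $B_\ell$ and
$S_\ell$ over $\Omega$ depend neither on $\ell$ nor on the embedding. They are
semisimple, and their traces on $W_F^+$ are independent of both choices. So let
$P$ and $P'$ be semisimple representations whose traces agree on $W_F^+$. The span
of the image of $W_F^+$ in $\mathrm{End}(P\oplus P')$ is closed under products. It
contains the inverse of each element of $W_F^+$, because the inverse of an
invertible matrix is a polynomial in it with no constant term. Hence it contains
the image of $W_F$. Therefore $P$ and $P'$ have the same character, and are
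isomorphic.
\end{proof}

\begin{rem}
\begin{enumerate}
\item By Poincar\'e duality, Theorems \ref{wm} and \ref{indep} also hold for
cohomology with compact supports, as in \cite{LP3}.
\item They also extend to an arbitrary smooth curve $X/F$. Such a curve has a
smooth compactification with \'etale boundary over the perfect closure of $F$, and
hence over some $F^{1/p^m}$. Equivalently, its Frobenius twist $X^{(p^m)}$ has one
over $F$. The relative Frobenius $X\to X^{(p^m)}$ induces isomorphisms on
cohomology: for $\ell\neq p$ because it is a universal homeomorphism, and in rigid
cohomology because it induces the linearisation of $\varphi^m$.
\end{enumerate}
\end{rem}

\end{document}
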